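\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Su}{\mathcal{S}}
\newcommand{\pv}{\operatorname{PV}}
\newtheorem{de}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}

\title{H\"older and Harnack estimates for non-divergence evolution equations of fractional $p$-Laplace type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We establish Krylov--Safonov estimates for viscosity solutions of
$$
|u_t|^{q-2}u_t+\pv\int_{\R^n}|u(x,t)-u(x+y,t)|^{p-2}(u(x,t)-u(x+y,t))K(x,t,y)\,dy=f,
$$
where $K$ is even in $y$, is of size $(1-s)|y|^{-n-sp}$ and has no regularity in any variable. For all $p,q\in(1,\infty)$ and $s\in(0,1)$ we prove an interior H\"older estimate in space and time. For $p\geq q$ and $f=0$ we prove an intrinsic Harnack inequality, with no tail term, for globally non-negative solutions. Both estimates are uniform as $s\to1$.
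\end{abstract}

\section{Introduction}
This paper concerns the interior regularity of viscosity solutions of
\begin{equation}\label{eq:main}
J_q(u_t)+\pv\int_{\R^n}J_p\big(u(x,t)-u(x+y,t)\big)K(x,t,y)\,dy=f(x,t),
\end{equation}
where $J_r(a)=|a|^{r-2}a$ and $p,q\in(1,\infty)$. The model cases are the fractional $p$-Laplace evolution ($q=2$) and its homogeneous, doubly nonlinear version ($q=p$).

Fix $0<s_0\leq s<1$, $0<\lambda\leq\Lambda$ and $\mu\in(0,1]$. We write $B_r(x)$ for an open ball and $B_r=B_r(0)$. Let $\K$ be the set of even measurable functions $K$ with $0\leq K(y)\leq\Lambda(1-s)|y|^{-n-sp}$ and
$$
\big|\{y\in B_{2r}\setminus B_r:\ K(y)\geq\lambda(1-s)|y|^{-n-sp}\}\big|\geq\mu|B_{2r}\setminus B_r|\quad\text{for all }r>0.
$$
Our only assumption on the kernel in \eqref{eq:main} is that $K(x,t,\cdot)\in\K$ for every $(x,t)$. The choice $\mu=1$ gives the usual two-sided bounds. The natural time scale for a solution of size $a$ on a ball of radius $r$ is $a^\kappa r^\sigma$, where
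$$
\kappa=\frac{q-p}{q-1},\qquad \sigma=\frac{sp}{q-1}.
$$

For $p=q=2$ this class of equations has a Krylov--Safonov theory which is uniform as $s\to1$. The problem we address is whether that theory survives when the diffusion is degenerate or singular. Our main theorem settles the H\"older estimate for all exponents.

\begin{thm}\label{thm:holder}
Let $\omega,R>0$ and $\theta=\omega^\kappa R^\sigma$. Let $u$ be a viscosity solution of \eqref{eq:main} in $B_{2R}\times(-2\theta,0]$. Suppose that $|u|\leq\omega$ and $R^{sp}|f|\leq\omega^{p-1}$ in this cylinder, and that
$$
(1-s)R^{sp}\int_{\R^n\setminus B_{2R}}\frac{|u(y,t)|^{p-1}}{|y|^{n+sp}}\,dy\leq\omega^{p-1}\quad\text{for }t\in(-2\theta,0].
$$
Then, for $(x,t),(x',t')\in B_R\times(-\theta,0]$,
$$
|u(x,t)-u(x',t')|\leq C\omega\left(\frac{|x-x'|}{R}+\frac{|t-t'|}{\theta}\right)^\alpha,
$$
where $\alpha>0$ and $C$ depend only on $n,p,q,s_0,\lambda,\Lambda$ and $\mu$.
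\end{thm}

Letting $R\to\infty$ shows that a bounded solution in $\R^n\times(-\infty,0]$ with $f=0$ is constant. In the degenerate and homogeneous ranges we also obtain Harnack's inequality.

\begin{thm}\label{thm:harnack}
Let $p\geq q$, $\mu=1$ and $f=0$. There are $T$ and $C$, depending only on $n,p,q,s_0,\lambda$ and $\Lambda$, with the following property. Suppose $u(x_0,t_0)>0$, and put $\theta=u(x_0,t_0)^\kappa R^\sigma$ and $I=(t_0-\theta,t_0+2T\theta]$. Let $u$ be a viscosity solution of \eqref{eq:main} in $B_{13R}(x_0)\times I$ such that $u\geq0$ in $\R^n\times I$ and $t\mapsto u(\cdot,t)^{p-1}$ is continuous from $I$ into $L^1((1+|y|)^{-n-sp}dy)$. Then
$$
u(x_0,t_0)\leq Cu(x,t)\quad\text{for }x\in B_R(x_0),\ t_0+T\theta\leq t\leq t_0+2T\theta.
$$
\end{thm}

\begin{rem}
The proofs use only the extremal inequalities of Definition \ref{def:visc}. They therefore cover Isaacs equations built from kernels in $\K$. We make no claim about Harnack's inequality when $p<q$. Some restriction is to be expected there, since the inequality fails for the local $p$-Laplace evolution when $p<2n/(n+1)$, see \cite{DGV}.
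\end{rem}

\subsection{Earlier results}
The estimates for uniformly parabolic second order equations in non-divergence form are due to Krylov and Safonov \cite{KS}. For non-local equations with $p=2$, H\"older estimates were proved in \cite{Sil06} in the elliptic case and in \cite{Sil11} in the parabolic case. Estimates that are uniform in the order were obtained in \cite{CS} for elliptic equations and in \cite{CD14}, \cite{CD16} and \cite{SS} for parabolic ones. Our lower bound in measure on the kernel is of the type introduced in \cite{SS}.

For $p\neq2$ there are three closely related works. Lindgren \cite{Lin} proved a H\"older estimate for the stationary equation when $p>2$ or $1/(1-s)<p<2$. Hynd and Lindgren \cite{HL} proved one for \eqref{eq:main} with $q=p\geq2$ and the kernel $|y|^{-n-sp}$. Neither estimate is uniform as $s\to1$. Arya and Julin \cite{AJ} proved Harnack and H\"older estimates for second order parabolic equations in non-divergence form with $q=2<p$. As far as we know, no H\"older or Harnack estimate was available for \eqref{eq:main} with $p\neq2$ and general measurable kernels, even for fixed $s$.

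Weak solutions of the variational counterpart of \eqref{eq:main} with $q=2$ are known to be H\"older continuous, see \cite{Liao}, \cite{APT} and \cite{KWZ}. Those proofs rest on energy inequalities. These require a kernel that is symmetric under the exchange of $x$ and $x+y$, which we do not assume.

\subsection{Comments on the equation and the proof}
If $K(y)=(1-s)a(y/|y|)|y|^{-n-sp}$, and $\phi$ is smooth and bounded with $\nabla\phi(x)\neq0$, then the integral in \eqref{eq:main} tends to
$$
-\frac{p-1}{2p}\int_{\partial B_1}|\nabla\phi(x)\cdot e|^{p-2}\,\partial_{ee}\phi(x)\,a(e)\,de
$$
as $s\to1$. A uniform proof must thus handle second order equations with measurable coefficients, and it needs a measure estimate and a covering argument. The degeneracy affects both steps: the ellipticity at a contact point depends on the gradient, and each level of the solution has its own time scale.

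For the measure estimate we follow an inf-convolution in time, as in \cite{SS}. We use the profile $|x|^{p/(p-1)}$, as in \cite{AJ}, and select a dyadic annulus, as in \cite{CS}. With this profile an annulus of radius $r$ carries the weight $(1-s)r^{p(1-s)}$, however small the gradient is. The covering is in the spirit of \cite{Sav} and \cite{Wang}. We fix the number of levels first, and then work in a cylinder so flat that the intrinsic cylinders of all these levels fit into it. In this way the degenerate and singular cases have the same proof. Intrinsic scaling goes back to DiBenedetto, see \cite{DGV}.

\section{Viscosity solutions}\label{sec:visc}
Here we define the solutions and record their basic properties. A positive quantity is called \emph{universal} if it is independent of the solution and lies between two positive constants depending only on $n,p,q,s_0,\lambda,\Lambda,\mu$. For instance, $\sigma$ is universal. The letters $c,C$ denote universal constants, and $\simeq$ means comparability with such constants. Throughout,
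$$
\beta=\frac p{p-1},\qquad\text{so that}\qquad(\beta-1)(p-2)+\beta-2=0.
$$
For $r>1$ and vectors $a,b$ we have the standard inequality
\begin{equation}\label{eq:J}
|J_r(a+b)-J_r(a)|\simeq(|a|+|b|)^{r-2}|b|,
\end{equation}
with constants depending on $r$. For $d\geq0$, $t>0$ and $N\geq1$ we also have
\begin{equation}\label{eq:N}
(d+Nt)^{r-2}Nt\geq N^{\min(1,r-1)}(d+t)^{r-2}t.
\end{equation}

A function $v$ is \emph{admissible} at $x$ if it is $C^2$ near $x$ and, in case $p<2$, either $\nabla v(x)\neq0$, or $v=g(|\cdot-x|^\beta)$ near $x$ with $g$ smooth and $g'(0)\neq0$. Such functions are among the test functions used in \cite{KKL}. We say that $v$ has \emph{finite tail} if it is measurable and $|v|^{p-1}(1+|y|)^{-n-sp}$ is integrable. If $v$ has both properties and $K\in\K$, then, $K$ being even,
\begin{align*}
L_Kv(x)&:=\pv\int J_p(v(x)-v(x+y))K(y)\,dy\\
&=\int\Big(J_p(v(x)-v(x+y))+J_p(\nabla v(x)\cdot y)\mathbf 1_{B_1}(y)\Big)K(y)\,dy.
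\end{align*}
The last integral converges absolutely by \eqref{eq:J}, as in Lemma \ref{lem:test} below.

\begin{de}\label{def:visc}
Let $\Omega$ be open and $I$ an interval. Let $u:\R^n\times I\to\R$ be continuous in $\Omega\times I$, with $u(\cdot,t)$ of finite tail for each $t$. Consider $B_\rho(x_0)\subset\Omega$, an interior point $t_0$ of $I$, and a function $\phi$, of class $C^2$ in $x$ and $C^1$ in $t$, such that $\phi(\cdot,t_0)$ is admissible at $x_0$ and
$$
\phi(x_0,t_0)=u(x_0,t_0),\qquad\phi\leq u\ \text{ in $B_\rho(x_0)$ for $t$ near $t_0$}.
$$
Let $\phi^\rho$ equal $\phi(\cdot,t_0)$ in $B_\rho(x_0)$ and $u(\cdot,t_0)$ elsewhere. We call $u$ a viscosity supersolution of \eqref{eq:main} if in every such situation
$$
J_q(\phi_t(x_0,t_0))+L_{K(x_0,t_0,\cdot)}\phi^\rho(x_0)\geq f(x_0,t_0).
$$
It is a viscosity solution if, in addition, $-u$ is a supersolution with right hand side $-f$. Given $F=F(t)\geq0$, we write $u\in\Su(F)$ in $\Omega\times I$ if in every such situation
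$$
J_q(\phi_t(x_0,t_0))+\sup_{K\in\K}L_K\phi^\rho(x_0)\geq-F(t_0).
$$
We write $u\in\Su_+(F)$ if moreover $u\geq0$ in all of $\R^n\times I$.
\end{de}

A solution with $|f|\leq F$ satisfies $\pm u\in\Su(F)$, and this is all we use. The class $\K$ is invariant under $K\mapsto r^{n+sp}K(r\,\cdot)$. Hence, for constant $F$,
\begin{equation}\label{eq:scale}
u\in\Su(F)\quad\Longrightarrow\quad a^{-1}u(x_0+rx,t_0+a^\kappa r^\sigma t)\in\Su(a^{1-p}r^{sp}F)
\end{equation}
in the rescaled domain. Applying a statement \emph{with amplitude $a$ and radius $r$} means applying it to this rescaled function.

\begin{lem}\label{lem:ode}
Let $Q$ and $g$ be continuous on $[a,b]$.

(i) If $\chi'(t)\geq g(t)$ whenever $\chi\in C^1$ touches $Q$ from below at $t\in(a,b)$, then $Q(t)-\int_a^tg$ is non-decreasing.

(ii) If $Q$ is differentiable at $t\in(a,b)$, then some $\chi\in C^1$ touches $Q$ from below at $t$, and $\chi'(t)=Q'(t)$.
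\end{lem}
\begin{proof}
In (i) we may assume $g=0$. Suppose $Q(t_2)<Q(t_1)$ with $t_1<t_2<b$. For small $\e>0$, the function $Q(t)+\e/(b-t)$ attains its minimum over $[t_1,b)$ at an interior point. This gives a $\chi$ with $\chi'<0$, a contradiction. Part (ii) is the touching lemma in \cite[Section 10.1.2]{Evans}.
\end{proof}

\begin{lem}\label{lem:cut}
Suppose $v\in\Su(F)$ and $0\leq v\leq2$ in $B_8\times I$. Put $H(a)=a^{p-1}+a^{\min(1,p-1)}$. Then $v^+\in\Su_+(\tilde F)$ in $B_7\times I$, where
$$
\tilde F(t)=F(t)+C(1-s)\int_{\R^n\setminus B_8}\frac{H(v^-(z,t))}{|z|^{n+sp}}\,dz.
$$
\end{lem}
\begin{proof}
The functions $v$ and $v^+$ have the same test functions in $B_7$. For $x\in B_7$ and $z\notin B_8$ we have $|z-x|\geq|z|/8$ and, by \eqref{eq:J},
$$
J_p(v(x,t)-v(z,t))\leq J_p(v(x,t)-v^+(z,t))+CH(v^-(z,t)).
$$
Integrate this against $K(z-x)$.
\end{proof}

\section{H\"older regularity}
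Theorem \ref{thm:holder} follows from the growth lemma, Lemma \ref{lem:growth}. Its proof requires a barrier and a measure estimate, and we first collect the inequalities that these have in common.

For $K\in\K$ and a unit vector $e$, polar coordinates and $p-2>-1$ give
\begin{equation}\label{eq:up}
\int_{B_r}\big(|y|^p+|e\cdot y|^{p-2}|y|^2\big)K\,dy\leq Cr^{p(1-s)},\qquad\int_{\R^n\setminus B_r}K\,dy\leq Cr^{-sp}.
\end{equation}
For $k\geq1$ let $r_k=2^{-k}$ and $A_k=B_{2r_k}\setminus B_{r_k}$. Fix a universal $\iota\in(0,1)$ such that
\begin{equation}\label{eq:slab}
|\{y\in A_k:|e\cdot y|<\iota r_k\}|\leq\tfrac\mu8|A_k|
\end{equation}
for every unit vector $e$. The set
$$
G_k(K,e)=\{y\in A_k:\ K(y)\geq\lambda(1-s)|y|^{-n-sp},\ |e\cdot y|\geq\iota r_k\}
$$
is symmetric and has measure at least $\frac78\mu|A_k|$. Note that $(1-s)\sum_{k\geq1}r_k^{p(1-s)}\geq1/(2^p-1)$. Hence, if $k_0$ is large enough (depending on $s$), and $E_k\subset G_k(K,e)$ satisfy $|E_k|\geq\frac\mu8|A_k|$ for $k\leq k_0$, then
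\begin{equation}\label{eq:low}
\sum_{k=1}^{k_0}r_k^p\int_{E_k}K\,dy\geq c.
\end{equation}
In particular,
\begin{equation}\label{eq:low2}
\int_{B_1}|e\cdot y|^pK\,dy\geq c.
\end{equation}

\begin{lem}\label{lem:test}
Let $d\geq0$ and $|\xi|\leq Cd^{\beta-1}$. If $p<2$, assume also $|\xi|\geq cd^{\beta-1}$. Suppose that
$$
|v(x+y)-v(x)-\xi\cdot y|\leq C(d+|y|)^{\beta-2}|y|^2\quad\text{for }y\in B_1.
$$
Then, for all $K\in\K$,
$$
\int_{B_1}\big|J_p(v(x)-v(x+y))+J_p(\xi\cdot y)\big|K(y)\,dy\leq C.
$$
\end{lem}
\begin{proof}
We estimate the factor in front of $K$ by \eqref{eq:J}. If $p\geq2$, it is at most
$$
C\big((d+|y|)^{\beta-1}|y|\big)^{p-2}(d+|y|)^{\beta-2}|y|^2=C|y|^p.
$$
If $p<2$ and $|y|\geq d$, it is at most $C|y|^{\beta(p-1)}=C|y|^p$. If $p<2$ and $|y|<d$, it is at most
$$
C|\xi\cdot y|^{p-2}d^{\beta-2}|y|^2\leq C|e\cdot y|^{p-2}|y|^2,\qquad e=\xi/|\xi|.
$$
Now use \eqref{eq:up}.
\end{proof}

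Our barrier is built from
$$
\psi(x)=\frac{e^{m(1-|x|^b)}-1}{e^m-1},\qquad b=\max(2,\beta).
$$
This function is bounded, radially decreasing and admissible at every point. It satisfies $\psi\leq1$ and is positive exactly in $B_1$.

\begin{prop}\label{prop:psi}
There are universal $m,c_0,C_0$ such that, for all $K\in\K$,
$$
L_K\psi\leq C_0\ \text{ in }B_2,\qquad L_K\psi\leq-c_0\ \text{ in }B_2\setminus B_{1/2}.
$$
\end{prop}
\begin{proof}
Let $1/2\leq|x|<2$. Put $\xi=-b|x|^{b-2}x$ and $g(z)=m(|x|^b-|x+z/m|^b)$. With $\tilde K(z)=m^{-n-sp}K(z/m)\in\K$ we have
\begin{equation}\label{eq:Lpsi}
L_K\psi(x)=m^{sp}\left(\frac{e^{m(1-|x|^b)}}{e^m-1}\right)^{p-1}\pv\int J_p(1-e^{g(z)})\tilde K(z)\,dz.
\end{equation}
Let $Z\geq1$ and $m\geq4Z$. Since $J_p(1-e^g)\leq1$, the integral over $\R^n\setminus B_Z$ is at most $CZ^{-s_0p}$.

In $B_Z$ we have $|g(z)-\xi\cdot z|\leq C|z|^2/m$, and $|1-e^{\xi\cdot z}|$ is comparable to $|\xi\cdot z|$ with constants depending on $Z$. By \eqref{eq:J},
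$$
|J_p(1-e^{g(z)})-J_p(1-e^{\xi\cdot z})|\leq\frac{C_Z}m\big(|z|^p+|\xi\cdot z|^{p-2}|z|^2\big).
$$
As $|\xi|\simeq1$, \eqref{eq:up} shows that replacing $g$ by $\xi\cdot z$ in $B_Z$ changes the integral by at most $C_Z/m$. Finally, since $\tilde K$ is even,
$$
\pv\int_{B_Z}J_p(1-e^{\xi\cdot z})\tilde K\,dz=-\frac12\int_{B_Z}\big(1-e^{-|\xi\cdot z|}\big)^{p-1}\big(e^{(p-1)|\xi\cdot z|}-1\big)\tilde K\,dz.
$$
The last integrand is non-negative, and it is at least $c|\xi\cdot z|^p\tilde K$ in $B_1$. By \eqref{eq:low2}, the integral in \eqref{eq:Lpsi} is therefore at most $-c+CZ^{-s_0p}+C_Z/m$, with $c$ and $C$ independent of $Z$ and $m$. Choosing first $Z$ and then $m$ gives the second inequality.

With $m$ fixed, the first inequality follows from \eqref{eq:up} and Lemma \ref{lem:test}, used with $d=1$ if $p\geq2$ and with $d=|x|$ if $p<2$.
\end{proof}

\begin{lem}\label{lem:step}
There are universal $\tau_0,\e_0$ and $\eta_0<1$ with the following property. Let $0<t_1\leq3\tau_0$, $u\in\Su_+(\e_0)$ in $B_3\times[0,t_1]$, and $u(\cdot,0)\geq1$ in $B_1$. Then $u\geq\eta_0$ in $B_{1/2}\times[0,t_1]$. If $t_1\geq\tau_0$, then also $u(\cdot,t_1)\geq\eta_0$ in $B_{1+\eta_0}$.
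\end{lem}
\begin{proof}
Let $\psi_0>0$ and $-\psi_1<0$ be the values of $\psi$ on $\partial B_{1/2}$ and $\partial B_2$. Put $\e_0=2^{-p}c_0$. Choose $\delta\in(0,1]$ with $(2\delta)^{q-1}\leq\e_0$, and then $A>1/\psi_1$ with $J_q(1-A\psi_0)+C_0\leq-\e_0$. Define
$$
\Phi(x,t)=(1-At)\psi(x)+\delta t,\qquad0\leq t\leq3\tau_0:=\frac1{2A}.
$$
Where $\Phi>0$ we have $\psi>-\delta/A$, and hence $|x|<2$ and $\Phi_t\leq2\delta$. In $B_{1/2}$ we have $\Phi_t\leq1-A\psi_0$. Proposition \ref{prop:psi} now gives
\begin{equation}\label{eq:Phi}
J_q(\Phi_t)+\sup_{K\in\K}L_K\Phi\leq-\e_0\quad\text{where }\Phi>0.
\end{equation}

Let $Q(t)=\min_{\overline B_2}(u-\Phi)(\cdot,t)$, so that $Q(0)\geq0$. Suppose $\chi$ touches $Q$ from below at an interior time $t$ with $Q(t)<0$, and let $x$ be a minimum point. Then $\Phi(x,t)>0$, and $\Phi(\cdot,t)+Q(t)\leq u(\cdot,t)$ in all of $\R^n$. Testing with $\Phi+\chi$ yields
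$$
J_q(\Phi_t+\chi')+\sup_{K\in\K}L_K\Phi\geq-\e_0\quad\text{at }(x,t),
$$
so $\chi'(t)\geq0$ by \eqref{eq:Phi}. By Lemma \ref{lem:ode}, $Q$ is non-decreasing on any interval where it is negative. Thus $Q\geq0$, that is, $u\geq\Phi$.

It remains to note that $\Phi\geq\psi_0/2$ in $B_{1/2}$, and that $\Phi\geq\delta\tau_0/2$ in $B_{1+\eta_0}$ for $t\geq\tau_0$ if $\eta_0$ is small.
\end{proof}

In the next statement it is essential that the ratio $3$ between the admissible times does not depend on $N$.

\begin{cor}\label{cor:spread}
For $N\geq1$ there are $T_N,\e_N>0$ and $\eta_N\in(0,1)$, universal whenever $N$ is, with the following property. If $t_1\in[T_N,3T_N]$, $u\in\Su_+(\e_N)$ in $B_{3N}\times[0,t_1]$, and $u(\cdot,0)\geq1$ in $B_1$, then $u(\cdot,t_1)\geq\eta_N$ in $\overline B_N$.
\end{cor}
\begin{proof}
Let $k$ be the least integer with $(1+\eta_0)^k>N$, and put
$$
T_N=\tau_0\sum_{j=0}^{k-1}\eta_0^{j\kappa}(1+\eta_0)^{j\sigma},\qquad\eta_N=\eta_0^k,\qquad\e_N=\e_0\eta_N^{p-1}N^{-p}.
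$$
Apply Lemma \ref{lem:step} successively for $j=0,\ldots,k-1$, with amplitude $\eta_0^j$ and radius $(1+\eta_0)^j$. In each step use the same rescaled duration $\tau_0t_1/T_N\in[\tau_0,3\tau_0]$. The actual durations add up to $t_1$.
\end{proof}

We turn to the measure estimate.

\begin{lem}\label{lem:measure}
There are universal $M_0$ and $\delta_0$ such that, if $u\in\Su_+(1)$ in $B_5\times[-1,0]$ and $u(0,0)\leq1$, then
$$
|\{u\leq M_0\}\cap(B_5\times(-1,0))|\geq\delta_0.
$$
\end{lem}
\begin{proof}
For $z\in B_1$ put
$$
Q(z,t)=\min_{x\in\overline B_4}\big(u(x,t)+|x-z|^\beta\big),\qquad\phi_z(x)=Q(z,t)-|x-z|^\beta.
$$
Then $Q$ is continuous and non-negative, and $Q(z,0)\leq2$. If $Q(z,t)<3$, then $\phi_z\leq u(\cdot,t)$ in all of $\R^n$, and every minimum point $x$ satisfies $|x-z|<3$ and $u(x,t)<3$. We call such an $x$ a contact point of $z$. By \eqref{eq:J} and \eqref{eq:N} with exponent $\beta$, for all $x,y$,
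\begin{equation}\label{eq:taylor}
|\phi_z(x+y)-\phi_z(x)-\nabla\phi_z(x)\cdot y|\leq C(|x-z|+|y|)^{\beta-2}|y|^2.
\end{equation}
At a contact point we write
$$
a(y)=\phi_z(x)-\phi_z(x+y),\qquad w(y)=u(x+y,t)-\phi_z(x+y)\geq0.
$$
If $\phi_z$ is admissible at $x$, then Lemma \ref{lem:test}, \eqref{eq:up} and $u\geq0$ give, for small $\rho$ and all $K\in\K$,
\begin{equation}\label{eq:contact}
L_K\phi_z^\rho(x)\leq C-\int_{B_1\setminus B_\rho}\big(J_p(a)-J_p(a-w)\big)K\,dy\leq C.
\end{equation}

\noindent{\bf Step 1: the time derivative of $Q$.} We claim that $Q(z,t)+C_1t$ is non-decreasing on any time interval where $Q(z,t)<3$, for a universal $C_1\geq1$.

Let $\chi$ touch $Q(z,\cdot)$ from below at $t$. If $p\leq2$, then $\chi(t)-|x-z|^\beta$ is a valid test function at the contact point. So \eqref{eq:contact} gives $\chi'\geq-C_1$, and Lemma \ref{lem:ode} applies. If $p>2$, replace $|x-z|$ by $d=(\e^2+|x-z|^2)^{1/2}$ in the definition of $Q$. By \eqref{eq:J} in $\R^{n+1}$, Lemma \ref{lem:test} applies with this $d$, uniformly in $\e$. The claim follows for the modified $Q$, and we let $\e\to0$.

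With $\tau_1=1/(2C_1)$, continuity now gives $Q\leq5/2$ in $B_1\times[-\tau_1,0]$. For each $z$, the derivative $Q_t$ exists for almost every $t\in(-\tau_1,0)$, with
$$
Q_t+C_1\geq0,\qquad\int_{-\tau_1}^0(Q_t+C_1)\,dt\leq\frac52.
$$
Let $Z_t$ be the set of $z\in B_1$ for which $Q_t(z,t)$ exists and is at most $5/\tau_1$. Chebyshev's inequality and Fubini's theorem give
\begin{equation}\label{eq:Zt}
\int_{-\tau_1}^0|Z_t|\,dt\geq\frac{\tau_1}2|B_1|.
\end{equation}
From now on $t\in(-\tau_1,0)$ is fixed.

\noindent{\bf Step 2: a good annulus.} Let $z\in Z_t$ have a contact point $x$ with $d=|x-z|>0$. Put
$$
\xi=\nabla\phi_z(x),\qquad w_k=(d+r_k)^{\beta-2}r_k^2.
$$
Take $k_0$ so large that \eqref{eq:low} holds and $\rho=r_{k_0}<\min(d,4-|x|)$. By Lemma \ref{lem:ode}(ii), the definition of $\Su(1)$ and \eqref{eq:contact}, there is $K\in\K$ with
\begin{equation}\label{eq:gain}
\int_{B_1\setminus B_\rho}\big(J_p(a)-J_p(a-w)\big)K\,dy\leq C.
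\end{equation}
On $G_k=G_k(K,\xi/|\xi|)$ we have $|\xi\cdot y|\simeq d^{\beta-1}r_k$ and $|a+\xi\cdot y|\leq Cw_k$. Therefore
$$
|a|+w_k\simeq(d+r_k)^{\beta-1}r_k,\qquad(|a|+w_k)^{p-2}w_k\simeq r_k^p.
$$
The last quantity does not involve $d$. By \eqref{eq:J} and \eqref{eq:N}, for $M\geq1$,
$$
J_p(a)-J_p(a-w)\geq cM^{\min(1,p-1)}r_k^p\quad\text{on }E_k:=G_k\cap\{w>Mw_k\}.
$$
For a large universal $M$, \eqref{eq:low} and \eqref{eq:gain} force $|E_k|<\frac\mu8|A_k|$ for some $k\leq k_0$. Fix this $k$, and put $r=r_k$ and $E=G_k\setminus(E_k\cup(-E_k))$. Then
\begin{equation}\label{eq:E}
E=-E\subset A_k,\qquad|E|\geq\tfrac58\mu|A_k|,\qquad w\leq Mw_k\ \text{ on }E.
\end{equation}
Let $M_0=3+4^\beta M$ and $U_t=\{u(\cdot,t)\leq M_0\}\cap B_5$. Since $w_k\leq4^\beta$, we have $x+E\subset U_t$.

\noindent{\bf Step 3: nearby contact points have nearby vertices.} Keep $z,x,r$ from Step 2. We show that if $z'\in B_1$ has a contact point $x'$ with $|x'-x|\leq\iota r/2$, then $|z'-z|\leq Cr$.

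Write $|z'-z|=Nr$ and assume $N\geq1$. Put
$$
D=\phi_{z'}-\phi_z,\qquad\zeta=\nabla D(x),\qquad d'=|x-z'|,\qquad w_k'=(d'+r)^{\beta-2}r^2.
$$
By \eqref{eq:J}, $|\zeta|$ is comparable both to $(d+Nr)^{\beta-2}Nr$ and to $(d'+Nr)^{\beta-2}Nr$. Hence \eqref{eq:N} gives
$$
w_k+w_k'\leq CN^{-\min(1,\beta-1)}|\zeta|r.
$$
By \eqref{eq:slab} and \eqref{eq:E}, there is $y\in E$ with $\zeta\cdot y\geq\iota|\zeta|r$. Both $\phi_z$ and $\phi_{z'}$ lie below $u(\cdot,t)$, so $D(x')\geq0$ and $D(x+y)\leq w(y)\leq Mw_k$. Using \eqref{eq:taylor} for $z$ and $z'$, we obtain
$$
Mw_k\geq D(x+y)-D(x')\geq\frac\iota2|\zeta|r-C(w_k+w_k').
$$
The last two displays imply $N\leq C$.

\noindent{\bf Step 4: conclusion.} No $z\in Z_t\setminus U_t$ is its own contact point, so Step 2 assigns to it a point $x_z$ and a radius $r(z)$. By Vitali's lemma, there are $z_i$ such that the balls $B_{\iota r(z_i)/10}(x_{z_i})$ are disjoint and their fivefold dilations contain all the points $x_z$. Step 3 gives
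$$
|Z_t\setminus U_t|\leq C\sum_ir(z_i)^n.
$$
The set $U_t$ fills a universal fraction of $B_{2r(z_i)}(x_{z_i})$. Thus the uncentred maximal function of $\mathbf 1_{U_t}$ is at least $c$ on each of the disjoint balls. The weak type inequality yields $\sum_ir(z_i)^n\leq C|U_t|$. Hence $|Z_t|\leq C|U_t|$, and the lemma follows from \eqref{eq:Zt}.
\end{proof}

The barrier allows us to prescribe where the set in Lemma \ref{lem:measure} is found.

\begin{prop}\label{prop:local}
Let $N=4^{1/\sigma}$. There are universal $T_1,\e_1,\delta_1$ and $M_1>1$ with the following property. Suppose $t_1\in[T_1,3T_1]$, $u\in\Su_+(\e_1)$ in $B_{3N}\times[-T_1/2,t_1]$, and $u(x_1,t_1)\leq1$ for some $x_1\in\overline B_N$. Then
$$
|\{u\leq M_1\}\cap(B_1\times(-T_1/2,0))|\geq\delta_1.
$$
\end{prop}
\begin{proof}
With the constants of Corollary \ref{cor:spread} for $2N$, put
$$
a=2/\eta_{2N},\qquad T_1=a^\kappa2^{-\sigma}T_{2N},\qquad\e_1=\min(1,\e_{2N}).
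$$
If $u(\cdot,0)\geq a$ in $B_{1/2}$, the corollary with amplitude $a$ and radius $1/2$ gives $u(x_1,t_1)\geq2$, which is false. So $u(x_2,0)<a$ for some $x_2\in B_{1/2}$. Apply Lemma \ref{lem:measure} at $(x_2,0)$ with amplitude $a$ and a universal radius $r\leq1/10$ satisfying $a^\kappa r^\sigma\leq T_1/2$. This gives the result with $M_1=aM_0$.
\end{proof}

We can now prove the growth lemma, on which both theorems rest.

\begin{lem}\label{lem:growth}
There are universal $T_*,\e$, $\eta<1$ and $\tau,T'<T_*$ with the following property. Put $S=B_1\times(-T_*,-T_*+\tau)$. If $u\in\Su_+(\e)$ in $B_7\times[-T_*,0]$ and
$$
|\{u\geq1\}\cap S|\geq\tfrac12|S|,
$$
then $u\geq\eta$ in $B_1\times[-T',0]$.
\end{lem}
\begin{proof}
We translate time so that $S=B_1\times(-2\tau,-\tau)$. The final time is determined at the end of the proof.

Let $k$ be a universal integer, to be fixed below, and let $a_j=\frac12M_1^{j-k}$ for $0\leq j\leq k$. With $N=4^{1/\sigma}$ define
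$$
R_j(h)=N\left(\frac h{2T_1a_j^\kappa}\right)^{1/\sigma},\qquad\text{so that}\qquad R_j(h/4)=R_j(h)/N.
$$
Choose $\tau$ such that $\max_jR_j(\tau)=1/3$, put $\rho=\min_jR_j(\tau/2)$, and require $\e\leq\e_1a_0^{p-1}$. We claim that
\begin{equation}\label{eq:ball}
u(\cdot,0)>a_0\ \text{ in }B_\rho(y)\text{ for some }y\in B_1.
\end{equation}

Assume that \eqref{eq:ball} fails, and consider the closed sets
$$
U_j=\{u\leq a_j\}\cap(\overline B_2\times[-2\tau,0]).
$$
Fix $j<k$ and $(y,t)\in S\setminus U_j$, and put
$$
D(h)=\overline B_{R_j(h)}(y)\times[t+h,t+2h].
$$
For $h_0=-t/2\in(\tau/2,\tau)$, the cylinder $D(h_0)$ contains $B_\rho(y)\times\{0\}$, so it meets $U_j$. For small $h$, $D(h)$ does not meet $U_j$. Hence there is $h=4^{-i}h_0$ such that $D(h)$ meets $U_j$ and $D(h/4)$ does not.

Apply Proposition \ref{prop:local} centred at $(y,t+h/2)$, with amplitude $a_j$ and radius $R_j(h/4)$. The time unit is $h/(2T_1)$, so $D(h)$ becomes $\overline B_N\times[T_1,3T_1]$ and $D(h/4)$ becomes $\overline B_1\times[-T_1/2,0]$. The equation is used only in $B_{3R_j(h)}(y)\subset B_2$. We obtain
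$$
|(U_{j+1}\setminus U_j)\cap P|\geq c|P|,\qquad\text{where }P=B_{R_j(h)}(y)\times(t-h,t+h)\supset D(h/4).
$$

Vitali's selection gives a disjoint family of these cylinders $P$ such that each of the others meets a selected one of at least half its height. The selected cylinders, dilated by $1+2^{1/\sigma}$ in space and by $3$ in time, then cover $S\setminus U_j$. Since $a_j<1$, this gives
$$
\tfrac12|S|\leq|S\setminus U_j|\leq C_2|U_{j+1}\setminus U_j|,
$$
where $C_2$ is universal and independent of $j$, $k$ and $\tau$. Summing over $j<k$ yields $k|S|/2\leq C_22^{n+1}|S|$. We fix $k>2^{n+2}C_2$, and \eqref{eq:ball} follows.

Finally, apply Corollary \ref{cor:spread} at $(y,0)$ with amplitude $a_0$, radius $\rho$, and $2/\rho$ in place of $N$. This uses the equation in $B_6(y)\subset B_7$. For a smaller universal $\e$ we get $u\geq\eta$ in $B_1\times[T_2,3T_2]$, where $\eta=a_0\eta_{2/\rho}$ and $T_2=a_0^\kappa\rho^\sigma T_{2/\rho}$. The lemma holds with $T_*=2\tau+3T_2$ and $T'=2T_2$.
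\end{proof}

It remains to iterate. The growth of the rescaled solutions at infinity is handled as in \cite{Sil06}.

\begin{proof}[Proof of Theorem \ref{thm:holder}]
By \eqref{eq:scale} we may assume $\omega=R=1$. Let $\bar u=\max(-1,\min(1,u))$, which equals $u$ in $B_2$. For $x\in B_{3/2}$ and $z\notin B_2$, replacing $u(z,t)$ by $\bar u(z,t)$ changes $J_p(u(x,t)-u(z,t))$ by at most $C(1+|u(z,t)|^{p-1})$. By the tail assumption, $\pm\bar u\in\Su(C)$ in $B_{3/2}\times(-2,0]$.

Rescale $\bar u$ about an arbitrary point of $B_1\times(-1,0]$, with amplitude $1$ and a small universal radius. We obtain a function, again called $u$, with
$$
|u|\leq1\ \text{ in }\R^n\times[-T_*,0],\qquad\pm u\in\Su(\e/2)\ \text{ in }B_8\times[-T_*,0].
$$
Fix a universal $\rho\leq1/8$ with $\rho^{\sigma/2}T_*\leq T'$. Choose a universal $\alpha>0$ such that
$$
\alpha|\kappa|\leq\frac\sigma2,\qquad\alpha(p-1)\leq s_0p,\qquad2-\eta\leq2\rho^\alpha,
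$$
and, with $C$ and $H$ from Lemma \ref{lem:cut},
\begin{equation}\label{eq:alpha}
C\int_{\R^n\setminus B_8}\frac{H\big(2(|z|/\rho)^\alpha-2\big)}{|z|^{n+s_0p}}\,dz\leq\frac\e2.
\end{equation}
This is possible by dominated convergence. Put
$$
\omega_j=\rho^{j\alpha},\qquad\theta_j=\rho^{j(\sigma+\alpha\kappa)},\qquad Q_j=B_{8\rho^j}\times[-T_*\theta_j,0].
$$

We construct nested intervals $I_j=[m_j,m_j+2\omega_j]$ with $u(Q_j)\subset I_j$, starting from $I_0=[-1,1]$. Given $I_0,\ldots,I_j$, let
$$
v(x,t)=\frac{u(\rho^jx,\theta_jt)-m_j}{\omega_j}.
$$
In $Q_0$ we have $0\leq v\leq2$, and both $v$ and $2-v$ belong to $\Su(\e/2)$. Suppose $t\in[-T_*,0]$ and $8\rho^{1-i}\leq|z|<8\rho^{-i}$ with $i\geq1$. Then $u(\rho^jz,\theta_jt)$ lies in $I_{\max(j-i,0)}$, which contains $I_j$. Therefore
$$
\operatorname{dist}(v(z,t),[0,2])\leq2\rho^{-i\alpha}-2\leq2(|z|/\rho)^\alpha-2.
$$
By Lemma \ref{lem:cut} and \eqref{eq:alpha}, both $v^+$ and $(2-v)^+$ belong to $\Su_+(\e)$ in $B_7\times[-T_*,0]$. One of them is at least $1$ on half of $S$. Lemma \ref{lem:growth} shows that either $v\geq\eta$ throughout $B_1\times[-T',0]$, or $v\leq2-\eta$ throughout this set. The set contains $Q_1$, and $2-\eta\leq2\rho^\alpha$, so we obtain $I_{j+1}$.

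Since $\theta_j\geq\rho^{3j\sigma/2}$, it follows that
$$
|u(x,t)-u(0,0)|\leq C\big(|x|^\alpha+|t|^{2\alpha/(3\sigma)}\big)\quad\text{in }Q_0.
$$
The base point was arbitrary and $u$ is bounded. This proves the theorem, after decreasing $\alpha$.
\end{proof}

\section{Harnack's inequality}
We now prove Theorem \ref{thm:harnack}. In this section $\mu=1$, and a \emph{solution} is a function $u$ with $\pm u\in\Su(0)$ which is non-negative in all of $\R^n$ and has the continuity in time required in the theorem. The constants $T_*,\eta$ and the set $S$ are those of Lemma \ref{lem:growth} for the larger class of kernels with ellipticity constants $\lambda/2$ and $2\Lambda$.

The difficulty is that no upper bound on the tail of $u$ is assumed. The next lemma shows that a tail strong enough to obstruct the growth lemma also produces positivity. Absorbing a tail by its time integral is a device from the linear theory, see \cite{CD16} and \cite{KW}.

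\begin{lem}\label{lem:peak}
Let $u$ be a solution in $B_8\times[-T_*,0]$ with $u\leq2$ there and $u(0,0)\geq2-\eta/2$. Then $u(\cdot,t)\geq c_1$ in $B_{1/2}$ for some $t\in[-T_*,0]$, where $c_1$ is universal.
\end{lem}
\begin{proof}
If $u\geq1$ on half of $S$, this follows from Lemma \ref{lem:growth}. So assume that $v=2-u\geq1$ on half of $S$. Put
$$
\Theta(t)=(1-s)\int_{\R^n\setminus B_8}\frac{((u(z,t)-1)^+)^{p-1}}{|z|^{n+sp}}\,dz,\qquad W(t)=\int_{-T_*}^t\Theta^{1/(q-1)}.
$$
The function $\Theta$ is continuous, so $W\in C^1$.

\noindent{\bf Step 1: $W(0)\geq c$.} Since $H(v^-)\leq2((u-1)^+)^{p-1}$, Lemma \ref{lem:cut} gives $v^+\in\Su_+(C_3\Theta)$ in $B_7\times[-T_*,0]$. For $X\in\R$ and $Y\geq0$ we have
\begin{equation}\label{eq:XY}
J_q(X-Y)\leq\nu J_q(X)-2^{-q}Y^{q-1},
\end{equation}
where $\nu=1/2$ if $X\leq0$ and $\nu=2$ if $X>0$. The first case is immediate, and in the second one considers $Y\geq2X$ and $Y<2X$ separately.

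Define $C_4$ by $2^{-q}C_4^{q-1}=C_3$, and let $w=v^++C_4W$. If $\phi$ is a test function for $w$, then $\phi-C_4W$ is one for $v^+$. By \eqref{eq:XY} with $Y=C_4W'$,
$$
\nu J_q(\phi_t)+\sup_{K\in\K}L_K\phi^\rho\geq0
$$
at the touching point. Dividing by $\nu$, we see that $w\in\Su_+(0)$ for the larger class of kernels. Lemma \ref{lem:growth} gives $\eta\leq w(0,0)\leq\eta/2+C_4W(0)$, as required.

\noindent{\bf Step 2: positivity.} For a small $\ell\in(0,1)$ let
$$
Q(t)=\min_{\overline B_2}\big(u(\cdot,t)+\ell(1-\psi)\big)\geq0.
$$
If $Q(t)\geq\ell$ for some $t$, then $u(\cdot,t)\geq\ell\psi$ in $B_2$ and we are done. Suppose instead that $Q<\ell$ on $[-T_*,0]$.

Let $\chi$ touch $Q$ from below at an interior time $t$, and let $x$ be a minimum point. Then $x\in B_1$ and $u(x,t)<1$, and the test function $\phi=\ell(\psi-1)+\chi$ lies below $u$ in all of $\R^n$ at time $t$. For $z\notin B_8$ we have $\phi(x,t)\geq\phi(z,t)$, and hence
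$$
J_p(u(x,t)-u(z,t))\leq J_p(\phi(x,t)-\phi(z,t))-((u(z,t)-1)^+)^{p-1}.
$$
Since $\mu=1$, this and Proposition \ref{prop:psi} give $L_K\phi^\rho(x)\leq C_0\ell^{p-1}-c\Theta(t)$ for all $K\in\K$. Thus $J_q(\chi')\geq c\Theta-C_0\ell^{p-1}$, which implies
$$
\chi'(t)\geq cW'(t)-C\ell^{(p-1)/(q-1)}.
$$
By Lemma \ref{lem:ode} and Step 1,
$$
\ell>Q(0)\geq c-CT_*\ell^{(p-1)/(q-1)}.
$$
This is false for a small universal $\ell$.
\end{proof}

The rest of the proof uses a chain of points at which $u$ increases, as in \cite{KS}. The assumption $p\geq q$, that is $\kappa\leq0$, enters only here.

\begin{proof}[Proof of Theorem \ref{thm:harnack}]
By scaling, assume $(x_0,t_0)=(0,0)$ and $R=u(0,0)=1$. With $\eta_0$ from Lemma \ref{lem:step}, define $\gamma>0$ by $(1+\eta_0)^{-\gamma}=\eta_0$. Put
$$
\Gamma=\frac2{2-\eta/2}>1,\qquad a_j=\frac{\Gamma^{j+1}}2,\qquad\rho_j=\rho_0\Gamma^{-j/\gamma}.
$$
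Starting from the origin, we choose points $(x_j,t_j)$ with $u(x_j,t_j)\geq\Gamma^j$. If $u>\Gamma^{j+1}$ at some point of
$$
P_j=B_{8\rho_j}(x_j)\times[t_j-T_*a_j^\kappa\rho_j^\sigma,t_j],
$$
we call that point $(x_{j+1},t_{j+1})$. Otherwise we stop. As $a_j^\kappa\leq2^{-\kappa}$, for a small universal $\rho_0$ all the $P_j$ lie in $\overline B_{1/2}\times[-1/2,0]$. The function $u$ is bounded on this set, so the process stops at some $j$.

Apply Lemma \ref{lem:peak} at $(x_j,t_j)$ with amplitude $a_j$ and radius $\rho_j$. Since $a_j\rho_j^\gamma$ does not depend on $j$, there are a universal $c_2$ and a time in $[-1/2,0]$ at which
\begin{equation}\label{eq:power}
u\geq c_2r^{-\gamma}\quad\text{in }B_r(x_j),
\end{equation}
with $r=\rho_j/2$.

By Lemma \ref{lem:step} and the choice of $\gamma$, if \eqref{eq:power} holds for some $r<4$, then it holds for $(1+\eta_0)r$ after the time $\tau_0c_2^\kappa r^{\sigma-\gamma\kappa}$. We repeat this until the radius is at least $4$. Since $\sigma-\gamma\kappa\geq\sigma$, the waiting times form a geometric progression. Their sum is bounded by a constant $T$ depending only on $n,p,q,s_0,\lambda,\Lambda$. Thus $u\geq c_3$ in $B_4(x_j)$ at some time $t^*\in[-1/2,T]$, with $c_3\leq1$ universal.

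From $t^*$ on, apply Lemma \ref{lem:step} repeatedly with radius $4$ and amplitudes $c_3,\eta_0c_3,\eta_0^2c_3,\ldots$, cutting the last step off at time $2T$. Because $\kappa\leq0$, each full step lasts at least $\tau_0$. The number of steps is therefore universally bounded, and we obtain
$$
u\geq c\quad\text{in }B_2(x_j)\times[t^*,2T]\supset B_1\times[T,2T].
$$
In these steps the equation was used only in $B_{12}(x_j)\subset B_{13}$. This proves the theorem.
\end{proof}

\end{document}
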